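\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the 6-transposition property \\ of $\tau$-involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sakuma's theorem that the product of the
$\tau$-involutions of two Ising vectors has order at most $6$.
The linear relation behind this bound is obtained by applying Miyamoto's
$\sigma$-involution to a single product, modulo the fixed vectors of a
$\tau$-involution. The same product also gives the structure of the subalgebra
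generated by two Ising vectors and the list of their possible inner products.
\end{abstract}

\section{Introduction}

The Monster $\mathbb{M}$ acts on the commutative algebra of dimension 196884
that goes back to Griess \cite{G}. Conway \cite{C} attached an axis in this
algebra to every $2A$-involution. A product of two such involutions has order at
most $6$ and lies in one of nine conjugacy classes, and this class decides the
inner product of the two axes.

In the language of vertex operator algebras (VOAs), the algebra is the weight
two space of the Moonshine VOA \cite{FLM}, and the axes are multiples of Ising
vectors. Miyamoto \cite{M1} showed that an Ising vector $e$ of a VOA always
defines an automorphism $\tau_e$ with $\tau_e^2=1$. Sakuma \cite{S} then
discovered that the number $6$ is forced by the VOA axioms and positivity,
without any reference to $\mathbb{M}$.

We work under Sakuma's hypotheses: $V=\oplus_{n\geq 0}V_n$ is a real VOA with
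$V_0=\R\1$ and $V_1=0$, whose invariant form is positive-definite.
Let $e$ and $f$ be Ising vectors, let $T$ be the group generated by $\tau_e$ and
$\tau_f$, and let $N=|e^T\cup f^T|$. Our aim is a simpler proof of his main
theorem,
$$
|\tau_e\tau_f|\leq 6 \quad \mbox{in } {\rm Aut}(V)
$$
(Theorem \ref{main}). We also reprove the results that accompany it in \cite{S}.
The subalgebra of $V_2$ generated by $e$ and $f$ has dimension at most $8$ and
depends only on $\la e,f\ra$ and $\la e,e^{\tau_f}\ra$
(Theorem \ref{structure}). Moreover $N\leq 6$, and the inner products are those
that occur for the Monster (Theorem \ref{inner}).

Sakuma's theorem was extended to Majorana algebras in \cite{IPSS}, and to axial
algebras in \cite{HRS} and \cite{FMS}; see also \cite{Y}. The last three papers
do not assume positivity, whereas we do. The proofs known to us all begin by
computing the square of a certain $T$-invariant vector $s$ from products of
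eigenvectors, and they read off the relations among the Ising vectors from the
result. In \cite{S} the order bound is then completed by estimating a Gram
determinant, while \cite{HRS} and \cite{FMS} solve systems of polynomial
equations.

The point of the present proof is that the order bound does not need the value
of $s^2$. It is enough that $s^2$ is fixed by $\tau_f$. The involution
$\sigma=\sigma_e$ acts on $s$ and a companion vector $x$ by a constant
$2\times2$ matrix. Modulo a subspace $W$ that contains the fixed vectors of
$\tau_f$, the two sides of
$$
(xs)^\sigma=x^\sigma s^\sigma
$$
are $\frac34xs$ and $-\frac18xs$. So $xs\in W$, and this says that three
differences of Ising vectors are linearly dependent. If the six Ising vectors
involved were distinct, the Gram matrix of these differences would be strictly
diagonally dominant. Hence two of them coincide, and the bound follows.

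The complete proof of the order bound consists of Lemmas \ref{basic} and
\ref{bound}, Proposition \ref{key}, Lemma \ref{independent} and
Theorem \ref{main}. The rest of the paper serves the two accompanying results,
for which we write out the same identity with its coefficients.

We keep several ideas of \cite{S}: the vectors $\alpha(a,b)$, the plan of showing
that three differences are both dependent and independent, the eight spanning
vectors, and the final division into cases. The involution $\sigma$ is due to
Miyamoto \cite{M1}, and Lemma \ref{bound} is a strict form of his estimate
\cite[Theorem 9.1]{M3}. No result of \cite{S} is assumed. We quote only the
standard facts stated in Section 2.

\section{Ising Vectors and the Griess Algebra}

Throughout, $V$ is a VOA as in the introduction, and its invariant form is
normalized by $\la\1,\1\ra=1$. Automorphisms act on the right.

\subsection{The involutions $\tau$ and $\sigma$}

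An {\it Ising vector} is a conformal vector $a\in V_2$ of central charge $1/2$
that generates the simple Virasoro VOA $L(1/2,0)$. In particular $a_{(1)}a=2a$
and $\la a,a\ra=1/4$. By \cite{DMZ},
$$
V=V_a(0)\oplus V_a(1/2)\oplus V_a(1/16),
$$
where $V_a(h)$ is the isotypic component of type $L(1/2,h)$ for this Virasoro
VOA. Its fusion rules give the following two automorphisms \cite{M1}.

\begin{itemize}
\item The map $\tau_a$ that is $1$ on $V_a(0)\oplus V_a(1/2)$ and $-1$ on
$V_a(1/16)$ is an automorphism of $V$. It satisfies
$\tau_{a^g}=g^{-1}\tau_ag$ for $g\in{\rm Aut}(V)$.
\item The map $\sigma_a$ that is $1$ on $V_a(0)$ and $-1$ on $V_a(1/2)$ is an
automorphism of the subVOA $V_a(0)\oplus V_a(1/2)$.
\end{itemize}

\subsection{Griess algebra}

Put $B=V_2$. To clear denominators, we rescale the usual product and form:
$$
yz=16\,y_{(1)}z,\qquad (y|z)=4\la y,z\ra \qquad (y,z\in B).
$$
The product is commutative, $(yz|w)=(y|zw)$, and automorphisms of $V$ preserve
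both the product and the form. We write $|y|^2=(y|y)$, and $B^g$ for the fixed
subalgebra of an automorphism $g$.

An Ising vector $a$ satisfies $aa=32a$ and $(a|a)=1$.
Let $E_a(h)=\{y\in B\mid a_{(1)}y=hy\}$. By \cite{M1},
\begin{equation}\label{eigen}
B=\R a\oplus E_a(0)\oplus E_a(1/2)\oplus E_a(1/16),
\end{equation}
where the first two summands lie in $V_a(0)$ and the last two lie in $V_a(1/2)$
and $V_a(1/16)$. Multiplication by $a$ acts on the four summands as $32,0,8,1$,
so they are orthogonal. The map $\sigma_a$ is an automorphism of the algebra
$B^{\tau_a}$, which is the sum of the first three.

Let $b$ be another Ising vector, possibly equal to $a$. We decompose it
according to (\ref{eigen}):
\begin{equation}\label{dec}
b=\lam a+u+v+w,\qquad ab=32\lam a+8v+w,\qquad \lam=(a|b).
\end{equation}
With $b^+=\frac12(b+b^{\tau_a})$ and $k=32\lam-1$, define
$$
\alpha(a,b)=ab-a-b,\qquad \beta(a,b)=b^+-ka .
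$$

\begin{lmm}\label{basic}
Write $\alpha=\alpha(a,b)$ and $\beta=\beta(a,b)$. \\
{\rm (1)} $\alpha$ is fixed by $\tau_a$ and $\tau_b$, and $(a|\alpha)=31\lam-1$. \\
{\rm (2)} $4\beta^{\sigma_a}=3\beta-\alpha$ and
$4\alpha^{\sigma_a}=-7\beta-3\alpha$. \\
{\rm (3)} $ab^+=\alpha+a+b^+$ and $a\alpha=7\alpha+7b^++(24k-1)a$.
\end{lmm}

\begin{proof}
Put $z=(1-31\lam)a+u$. By (\ref{dec}),
$$
\beta=z+v,\qquad \alpha=7v-z .
$$
The second formula and the symmetry $\alpha(a,b)=\alpha(b,a)$ give (1).
Since $\sigma_a$ fixes $z$ and negates $v$, we get (2).
The first part of (3) is the $\tau_a$-average of $ab=\alpha+a+b$. Finally,
$a\alpha=56v+32(31\lam-1)a=7(\alpha+\beta)+(31k-1)a$.
\end{proof}

\begin{lmm}\label{bound}
If $a\neq b$, then $0\leq(a|b)<\frac13$. If $(a|b)=0$, then $b^{\tau_a}=b$.
\end{lmm}

\begin{proof}
We have $\lam<1$ because $a$ and $b$ are distinct unit vectors.
From $32\lam=(a|bb)=(ab|b)$ and $1=\lam^2+|u|^2+|v|^2+|w|^2$ we obtain
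$$
0\leq 32\lam(1-\lam)=8|v|^2+|w|^2\leq 8(1-\lam^2).
$$
Thus $0\leq\lam\leq\frac13$, and $\lam=0$ forces $w=0$.
If $\lam=\frac13$, then $u=w=0$ and $b=\frac13a+v$ with $v\neq0$.
As $vv$ is fixed by $\sigma_a$, the $E_a(1/2)$-component of $bb=32b$ reads
$\frac{16}{3}v=32v$, which is impossible.
\end{proof}

\section{The Subalgebra of a Pair of Ising Vectors}

Fix Ising vectors $e$ and $f$. Let $\rho=\tau_e\tau_f$ and $\sigma=\sigma_e$, and put
$$
a_{2i}=e^{\rho^i},\qquad a_{2i+1}=f^{\rho^i}\qquad(i\in\Z).
$$
The involutions $\tau_e$ and $\tau_f$ invert $\rho$ and fix $a_0=e$ and $a_1=f$
respectively. Hence
\begin{equation}\label{dihedral}
\tau_{a_j}=\tau_e\rho^j,\qquad a_i^{\tau_{a_j}}=a_{2j-i}.
\end{equation}
The vectors
$$
s=\alpha(a_0,a_1),\qquad t=\alpha(a_{-1},a_1),\qquad t'=\alpha(a_0,a_2)
$$
are fixed by $T$. Indeed, in each case a generator of $T$ either interchanges
the two arguments or is the $\tau$-involution of one of them, so that
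Lemma \ref{basic}(1) applies. Further, set
$$
p=\tfrac12(a_{-1}+a_1),\qquad q=\tfrac12(a_{-2}+a_2),\qquad
d_j=a_{1-j}-a_{1+j},
$$
$$
k=32(e|a_1)-1,\qquad k'=32(e|a_2)-1,\qquad x=\beta(e,f)=p-ke .
$$
Lemma \ref{basic}(2) for the pairs $(e,a_1)$ and $(e,a_2)$ gives
\begin{equation}\label{sigma}
4x^\sigma=3x-s,\qquad 4s^\sigma=-7x-3s,\qquad 4q^\sigma=3q-t'+k'e .
\end{equation}
We also have
\begin{equation}\label{products}
\begin{array}{ll}
ep=s+e+p, & es=7s+7p+(24k-1)e,\\[1mm]
p^2=17p+\frac12t,\quad & ps=7s+\frac72(e+q)+(24k-1)p .
\end{array}
\end{equation}
The first line is Lemma \ref{basic}(3), and the formula for $p^2$ comes from the
definition of $t$. The last formula is the $\tau_e$-average of
$fs=7s+\frac72(a_0+a_2)+(24k-1)f$, which is Lemma \ref{basic}(3) for $(f,e)$.

\begin{prp}\label{key}
The vector $d_3$ is a linear combination of $d_1$ and $d_2$.
\end{prp}

\begin{proof}
Let $U$ be the span of $e$, $p$ and $s$. It contains $x$ and is
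$\sigma$-invariant by (\ref{sigma}). We compute modulo
$$
W=U+B^{\tau_f}.
$$
Note that $t$, $t'$ and $s^2$ lie in $B^{\tau_f}$.
By (\ref{products}), $x^2\in U+\R t\subset W$ and $xs\in\frac72q+U$.
Since $q^\sigma\equiv\frac34q$ by (\ref{sigma}), it follows that
$(xs)^\sigma\equiv\frac34xs$. On the other hand, $\sigma$ is multiplicative, so
\begin{equation}\label{identity}
16(xs)^\sigma=(3x-s)(-7x-3s)=-21x^2-2xs+3s^2,
\end{equation}
and $(xs)^\sigma\equiv-\frac18xs$. Therefore $xs\in W$, that is, $q\in W$.

The map $y\mapsto y-y^{\tau_f}$ annihilates $s$ and $B^{\tau_f}$, and it sends
$e$, $2p$, $2q$ to $d_1$, $d_2$, $d_3-d_1$. Hence $d_3-d_1\in\R d_1+\R d_2$.
\end{proof}

The remainder of this section is not needed for Theorem \ref{main}.
Put $\lam_n=(a_0|a_n)$.

\begin{lmm}\label{shift}
We have $(a_i|a_j)=\lam_{|i-j|}$ for all $i,j\in\Z$. Moreover,
$$
(a_i|s)=31\lam_1-1,\qquad (e|t)=30\lam_1+\lam_2-1,\qquad (e|t')=31\lam_2-1 .
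$$
\end{lmm}

\begin{proof}
The group $T$ is transitive on the pairs $\{a_i,a_{i+1}\}$. So
$(a_i|a_{i+1})=\lam_1$ and $\alpha(a_i,a_{i+1})=s$, and Lemma \ref{basic} gives
$$
(a_i|s)=31\lam_1-1,\qquad a_is=7s+\tfrac72(a_{i-1}+a_{i+1})+(24k-1)a_i .
$$
Now $(a_is|a_{i+n})=(a_i|a_{i+n}s)$ becomes
$$
(a_{i-1}|a_{i+n})-(a_i|a_{i+n+1})=(a_i|a_{i+n-1})-(a_{i+1}|a_{i+n}).
$$
Thus the first assertion for $|i-j|=n-1$ implies it for $|i-j|=n+1$, and it holds
for $|i-j|\leq1$. Finally, $(e|t')$ is given by Lemma \ref{basic}(1), and
$(e|t)=(ef|a_{-1})-2\lam_1=(s+e+f|a_{-1})-2\lam_1$.
\end{proof}

Define real numbers $\xi,\eta$ and vectors $r,r'$ by
\begin{equation}\label{xieta}
\xi=8k+3,\qquad 7\eta=2(4k+3)^2+4k',
\end{equation}
$$
r=a_{-2}+a_2+\xi(a_{-1}+a_1)+\eta a_0,\qquad
r'=a_{-1}+a_3+\xi(a_0+a_2)+\eta a_1 .
$$

\begin{prp}\label{exact}
The following relations hold:
\begin{gather}
6s^2=49r+21t-28t'-(80k+132)s, \label{square}\\
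r-r'=t'-t, \label{flip}\\
d_3+\xi d_2+(\eta-1)d_1=0. \label{relation}
\end{gather}
\end{prp}

\begin{proof}
We repeat the proof of Proposition \ref{key} without discarding terms.
By (\ref{products}),
\begin{equation}\label{xx}
\begin{aligned}
x^2&=(17-2k)p+(32k^2-2k)e-2ks+\tfrac12t,\\
xs&=\tfrac72q+(17k-1)p+(\tfrac72+k-24k^2)e+7(1-k)s .
\end{aligned}
\end{equation}
By (\ref{sigma}), the map $y\mapsto16y^\sigma+2y$ sends $q,p,e,s$ respectively to
$$
14q+4k'e-4t',\qquad 14p+4ke-4s,\qquad 18e,\qquad -28p+28ke-10s .
$$
It therefore sends $xs$ to
$$
49q+(434k-210)p+(63+210k-560k^2+14k')e+(2k-66)s-14t'.
$$
According to (\ref{identity}), adding $21x^2$ to this gives $3s^2$. Thus
$$
3s^2=49q+49\xi p+7\big((4k+3)^2+2k'\big)e-(40k+66)s+\tfrac{21}{2}t-14t',
$$
which is (\ref{square}).

Exchanging the roles of $e$ and $f$ replaces $a_j$ by $a_{1-j}$. It leaves $s$
and $k$ unchanged, and also $k'$ by Lemma \ref{shift}. It interchanges $t$ with
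$t'$ and $r$ with $r'$. Comparing the two versions of (\ref{square}) gives
(\ref{flip}). Finally, (\ref{square}) shows that $r-r^{\tau_f}=0$, which is
(\ref{relation}).
\end{proof}

\begin{thm}\label{structure}
The subalgebra $B_{e,f}$ generated by $e$ and $f$ is spanned by the eight vectors
$$
S=(a_{-2},\,a_{-1},\,a_0,\,a_1,\,a_2,\,s,\,t,\,t').
$$
Up to an isometric isomorphism respecting the two generators, it depends only on
$\lam_1=(e|f)$ and $\lam_2=(e|e^{\tau_f})$.
\end{thm}

\begin{proof}
Let $X$ be the span of $S$. By (\ref{flip}), $X$ is also the span of the list $S'$
in which $a_3$ replaces $a_{-2}$. So $X$ is symmetric in $e$ and $f$.
As $\tau_e$ permutes $S$ and $\tau_f$ permutes $S'$, the space $X$ is
$T$-invariant and contains every $a_j$.

We first show that $a_jX\subset X$. By Lemma \ref{basic} and the definition of
$\alpha$, the product of $e$ with each member of $S$ other than $t$ lies in $X$.
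The vectors $x^2$, $xs$, $s^2$ lie in $X$ by (\ref{xx}) and (\ref{square}), and
hence so does $(x^2)^\sigma=\frac1{16}(3x-s)^2$. Since $t\in2x^2+U$, with $U$ as
in Proposition \ref{key}, we get $t^\sigma\in X$. By (\ref{eigen}),
$$
et=32(e|t)e+4(t-t^\sigma)\in X .
$$
Thus $eX\subset X$. By symmetry $fX\subset X$, and $T$-invariance gives
$a_jX\subset X$.

The subspace $Y=X\cap B^{\tau_e}$ is spanned by $e,p,q,s,t,t'$. It is
$\sigma$-invariant by Lemma \ref{basic}(2) and because $t^\sigma\in X$.
Let $b\in\{a_1,a_2\}$ and $\beta=\beta(e,b)$. This is a $\tau_e$-fixed combination
of the $a_j$, so $\beta Y\subset Y$. For $y\in Y$, Lemma \ref{basic}(2) yields
$$
\alpha(e,b)\,y=3\beta y-4(\beta y^\sigma)^\sigma\in Y .
$$
Hence $st'$ and $t't'$ lie in $X$, as does $s^2$. By (\ref{flip}), $X$ is spanned
by $s$, $t'$ and the $a_j$, so it is a subalgebra. Conversely, $\tau_e$ and
$\tau_f$ act on $B$ as polynomials in the multiplications by $e$ and $f$. They
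therefore preserve $B_{e,f}$, and $X=B_{e,f}$.

Each step above expresses the vector in question in terms of $S$, with
coefficients that depend only on $\lam_1$ and $\lam_2$. Lemma \ref{shift}
likewise gives $(e|y)$ for $y\in S$. By symmetry and $T$-invariance this
determines $(a_j|y)$ for all $j$, and then also
$$
(\alpha(a_i,a_j)|y)=(a_j|a_iy)-(a_i+a_j|y).
$$
So the Gram matrix of $S$ depends only on $\lam_1$ and $\lam_2$. As the form is
positive-definite, the kernel of this matrix is the space of linear relations
among the members of $S$. This proves the second assertion.
\end{proof}

\section{The 6-transposition Property}

\begin{lmm}\label{independent}
Let $n\leq3$, and let $b_1,c_1,\dots,b_n,c_n$ be distinct Ising vectors. Then the
vectors $y_i=b_i-c_i$ are linearly independent.
\end{lmm}

\begin{proof}
By Lemma \ref{bound}, $(y_i|y_i)>\frac43$ and $|(y_i|y_j)|<\frac23$ for $i\neq j$.
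Each row of the Gram matrix has at most two off-diagonal entries. So the matrix
is strictly diagonally dominant, and hence invertible.
\end{proof}

\begin{thm}\label{main}
For all Ising vectors $e,f\in V$, the automorphism $\tau_e\tau_f$ of $V$ has
order at most $6$.
\end{thm}

\begin{proof}
The vectors $d_1=a_0-a_2$, $d_2=a_{-1}-a_3$ and $d_3=a_{-2}-a_4$ are linearly
dependent by Proposition \ref{key}. By Lemma \ref{independent}, $a_i=a_j$ for
some $-2\leq i<j\leq4$. Then $\tau_{a_i}=\tau_{a_j}$, and (\ref{dihedral}) gives
$\rho^{j-i}=1$.
\end{proof}

\subsection{Values of the inner product}

By Lemma \ref{shift}, $a_i=a_j$ exactly when $\lam_{|i-j|}=1$. Together with the
last proof, this shows that the sequence $(a_j)$ is periodic, with least period
at most $6$, and that the terms within one period are distinct. The least period
is therefore $N=|e^T\cup f^T|$. In particular $N\leq6$ and $\rho^N=1$.
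The case $N=1$ is $e=f$.

\begin{thm}\label{inner}
For $e\neq f$, the inner products are as follows. \\
{\rm (1)} $N=2$: $\la e,f\ra\in\{0,\,1/2^5\}$. \\
{\rm (2)} $N=3$: $\la e,f\ra\in\{1/2^8,\,13/2^{10}\}$. \\
{\rm (3)} $N=4$: $(\la e,f\ra,\la e,e^{\tau_f}\ra)\in
\{(1/2^7,0),\,(1/2^8,1/2^5)\}$. \\
{\rm (4)} $N=5$: $\la e,f\ra=\la e,e^{\tau_f}\ra=3/2^9$. \\
{\rm (5)} $N=6$: $\la e,f\ra=5/2^{10}$, $\la e,e^{\tau_f}\ra=13/2^{10}$ and
$\la e^{\tau_f},f^{\tau_e}\ra=1/2^5$.
\end{thm}

\begin{proof}
Put $l=2^9\la e,f\ra$ and $m=2^9\la e,e^{\tau_f}\ra$. Then (\ref{xieta}) reads
$$
\xi=2l-5,\qquad 7\eta=2(l-1)^2+m-4 .
$$
(1) Here $m=128$, $t=30f$, $t'=30e$ and $r-r'=(2+\eta-2\xi)(e-f)$.
So (\ref{flip}) gives $\eta=2\xi+28$, that is, $l(l-16)=0$.

\noindent
(2) Here $m=l$, $d_3=0$ and $d_2=-d_1\neq0$.
So (\ref{relation}) gives $\eta=\xi+1$, that is, $(l-2)(2l-13)=0$.

\noindent
(3) Here $d_2=0$ and $d_3=-d_1\neq0$. So (\ref{relation}) gives $\eta=2$, that
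is, $2(l-1)^2+m=18$. Part (1) applies to the pair $(a_0,a_2)$ and shows that $m$
is $0$ or $16$. Since $f^{\tau_e}\neq f$, Lemma \ref{bound} gives $l>0$.
Hence $(l,m)$ is $(4,0)$ or $(2,16)$.

\noindent
(4) Here $d_3=-d_2$, while $d_1$ and $d_2$ are independent by
Lemma \ref{independent}. So $\xi=\eta=1$ by (\ref{relation}), and $l=m=3$.

\noindent
(5) Here $d_3=0$, and $d_1$ and $d_2$ are again independent. So $\xi=0$ and
$\eta=1$, which gives $l=5/2$ and $m=13/2$. Pairing (\ref{flip}) with $e$ and
using Lemma \ref{shift}, we find
$$
1+2\lam_2-2\lam_1-\lam_3=30(\lam_2-\lam_1).
$$
As $\lam_2-\lam_1=(m-l)/128=1/32$, we have $\lam_3=1/8$. Thus
$\la e^{\tau_f},f^{\tau_e}\ra=\la a_2,a_{-1}\ra=\lam_3/4=1/2^5$.
\end{proof}

\begin{rmk}
Parts (1) and (2) are due to Miyamoto \cite{M1,M2}, and the other parts to
Sakuma. Lemma \ref{shift} and the relations of Proposition \ref{exact} appear,
in another normalization, in \cite[Section 3]{S}.
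\end{rmk}

\end{document}
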